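\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[bookmarksnumbered, colorlinks, plainpages]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the subelliptic sharp G\r{a}rding inequality]
{A short proof of the subelliptic sharp G\r{a}rding inequality on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp G\r{a}rding inequality of Cardona, Federico and
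Ruzhansky for the subelliptic H\"ormander classes on a compact Lie group. The proof
uses no symbolic calculus. We regard the group as a set of matrices and treat each
dyadic piece of the operator by Euclidean Fourier analysis in the matrix entries. For
a sub-Laplacian of step $\kappa\geq 2$ the argument also improves the result: the gain
in the Sobolev index is $2(\rho-\kappa\delta)/(\kappa+1)$ in place of
$(\rho-(2\kappa-1)\delta)/\kappa$, and every $0\leq\delta<\rho/\kappa$ is allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline and historical remarks}
In this note we prove a lower bound for operators on a compact Lie group whose global
symbol is nonnegative and belongs to a subelliptic H\"ormander class. The bound
contains the main theorem of \cite{CFR}, and our aim is to reach it by a short and
direct route. We first recall the background.

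G\r{a}rding's inequality \cite{Garding} concerns elliptic operators. H\"ormander
\cite{Hormander} found that, when ellipticity is dropped, the sign of the symbol still
gives one order of gain:

\medskip
{\it If $p\in S^m_{1,0}(\R^n\times\R^n)$ and $\re p\geq0$, then}
\[
\re(p(x,D)u,u)\geq -C\|u\|^2_{H^{\frac{m-1}{2}}},\qquad u\in C_0^\infty(\R^n).
\]

Lax and Nirenberg \cite{LN} extended this to systems. For symbols of type
$(\rho,\delta)$ the gain is $\rho-\delta$, see \cite{KG}.

On a compact Lie group $G$, an operator has a global matrix-valued symbol
$a(x,\xi)$, defined on $G\times\widehat G$ \cite{RTbook}. Ruzhansky and Turunen
\cite{RT} proved the analogue of H\"ormander's inequality for nonnegative global
symbols of type $(1,0)$. Cardona and Ruzhansky \cite{CR} then introduced the classes
$S^{m,\cL}_{\rho,\delta}(G\times\widehat G)$, in which the size of a symbol is
measured by a sub-Laplacian $\cL$. For these classes, Cardona, Federico and Ruzhansky
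\cite[Theorem 1.1]{CFR} obtained the following result.

\medskip
{\it Suppose that $\cL$ has step $\kappa$, that $0<\rho\leq1$ and
$0\leq\delta<\rho/(2\kappa-1)$, and that
$a\in S^{m,\cL}_{\rho,\delta}(G\times\widehat G)$ is nonnegative. Then}
\begin{equation}\label{CFRineq}
\re(\Op(a)u,u)\geq -C\|u\|^2_{H^{\frac{m-\theta_0}{2},\cL}(G)},
\qquad \theta_0:=\frac{\rho-(2\kappa-1)\delta}{\kappa}.
\end{equation}

Their proof develops that of \cite{RT}. It builds a positive amplitude operator from
a central weight function on $G$, converts the amplitude into a symbol by an
asymptotic expansion, estimates the terms and the remainder of that expansion, and
concludes with the calculus and the Sobolev continuity theorem of \cite{CR}. Kowacs
and Ruzhansky \cite{KR} apply the same scheme to systems when $\kappa=1$. Benedetto,
Fermanian Kammerer and Fischer \cite{BFF} use a Wick quantization on groups; their
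inequality on compact groups assumes an elliptic lower bound on the symbol. We know of
no other proof of \eqref{CFRineq}.

\subsection{The subelliptic sharp G\r{a}rding inequality}
We write $\|u\|_{H^{s,\cL}(G)}=\|(1+\cL)^{s/2}u\|_{L^2(G)}$. The symbol classes are
recalled in Definition \ref{classes}.

\begin{theorem}[Subelliptic sharp G\r{a}rding inequality]\label{Main}
Let $G$ be a compact Lie group and let $\cL=-(X_1^2+\dots+X_k^2)$, where the
left-invariant vector fields $X_1,\dots,X_k$ and their commutators of length at most
$\kappa$ span the Lie algebra of $G$. Let $m\in\R$, $0<\rho\leq1$ and
$0\leq\delta<\rho/\kappa$. Suppose that $A=\Op(a)$ with
$a\in S^{m,\cL}_{\rho,\delta}(G\times\widehat G)$, and that
$a(x,\xi)+a(x,\xi)^*\geq0$ on $G\times\widehat G$. Then there is $C>0$ such that
\begin{equation}\label{MainIneq}
\re(Au,u)\geq -C\|u\|^2_{H^{\frac{m-\theta}{2},\cL}(G)},
\qquad \theta:=\frac{2(\rho-\kappa\delta)}{\kappa+1},
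\end{equation}
for every $u\in C^\infty(G)$.
\end{theorem}

When $\cL$ is the Laplacian we have $\kappa=1$, and the subelliptic classes are the
global H\"ormander classes $\mathscr S^m_{\rho,\delta}(G)$ of \cite{RTbook}. We then
recover \cite[Corollary 1.2]{CFR}.

\begin{corollary}[Elliptic sharp G\r{a}rding inequality]
If $0\leq\delta<\rho\leq1$ and $a\in\mathscr S^m_{\rho,\delta}(G)$ is nonnegative,
then $\re(\Op(a)u,u)\geq-C\|u\|^2_{H^{(m-\rho+\delta)/2}(G)}$ for every
$u\in C^\infty(G)$.
\end{corollary}

\begin{remark}
Theorem \ref{Main} contains \eqref{CFRineq} in its whole range of parameters. Indeed,
$\rho/(2\kappa-1)\leq\rho/\kappa$ and
\[
\theta\geq\frac{\rho-\kappa\delta}{\kappa}\geq\theta_0 .
\]
The first inequality is strict for $\kappa\geq2$. For instance, if $\kappa=2$ and
$(\rho,\delta)=(1,0)$, then $\theta=2/3$ and $\theta_0=1/2$.
\end{remark}

\begin{remark}
From the subelliptic pseudo-differential theory we use only the definition of the
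classes. Apart from textbook facts, two results are quoted: the Rothschild--Stein
estimate \eqref{RS} for $\cL$, and the Littlewood--Paley kernel bound \eqref{LP} for
the Laplacian. Neither involves symbols or positivity.
\end{remark}

\begin{remark}
Several of the ideas below are borrowed. The positive operator in Proposition
\ref{Key}(ii) is the familiar anti-Wick regularisation, see \cite[Chapter 2]{Folland},
and \cite{RT,CFR,BFF} for its versions on groups. Proposition \ref{Key}(i) is a form
of the Calder\'on--Vaillancourt theorem \cite{CV}, proved in the manner of Cordes
\cite{Cordes} and Hwang \cite{Hwang}. Replacing frequency derivatives by commutators
with coordinates goes back to Beals \cite{Beals}. As in \cite{CFR}, the localisation
scale is dictated by the Laplacian, which is central, and not by $\cL$. Our
simplification is to carry out the localisation in the ambient space of matrices, one
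dyadic piece at a time, and to estimate only quadratic forms. The comparison with the
positive operator then becomes a single Taylor formula of order two.
\end{remark}

The note is arranged as follows.
\begin{itemize}
\item Section \ref{S2} fixes the definitions and restates the symbol estimates in
terms of the matrix entries of $G$.
\item Section \ref{S3} contains the proof of Theorem \ref{Main}.
\item Section \ref{S4} comments on the value of $\theta$.
\end{itemize}

\section{Sub-Laplacians and global symbols on compact Lie groups}\label{S2}

\subsection{Subelliptic H\"ormander classes}
Let $dx$ be the normalised Haar measure and $e$ the neutral element. The norm of
$L^2(G)$ is written $\|\cdot\|$. With $\widehat u(\xi)=\int_Gu(x)\xi(x)^*dx$, the
operator with symbol $a$ is
\begin{equation}\label{quant}
\Op(a)u(x)=\sum_{[\xi]\in\widehat G}d_\xi
\operatorname{Tr}\big[\xi(x)a(x,\xi)\widehat u(\xi)\big].
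\end{equation}
If $\sigma=\widehat f$ does not depend on $x$, we call $\Op(\sigma)$ a
\emph{multiplier}. It maps $\widehat u$ to $\sigma\widehat u$, and its Schwartz kernel
is $f(y^{-1}x)$. An example is $\cM:=(1+\cL)^{1/2}$, whose symbol is denoted by
$\widehat\cM(\xi)$. We abbreviate $\|u\|_t:=\|\cM^tu\|$.

Fix a strongly admissible collection $q_1,\dots,q_r\in C^\infty(G)$. This means that
$e$ is the only common zero of the $q_i$ and that their differentials at $e$ have
rank $n=\dim G$. The difference operators are
$\Delta_\xi^\gamma\widehat f:=\widehat{q^\gamma f}$, where
$q^\gamma=q_1^{\gamma_1}\cdots q_r^{\gamma_r}$. We denote by $\partial_X^\beta$ the
ordered monomials in a fixed basis of left-invariant vector fields.

\begin{definition}[\cite{CR,CFR}]\label{classes}
A symbol $a$ belongs to $S^{m,\cL}_{\rho,\delta}(G\times\widehat G)$ if, for all
multi-indices $\gamma$ and $\beta$, the matrices
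\[
\widehat\cM(\xi)^{\rho|\gamma|-\delta|\beta|-m}\,
\partial_X^\beta\Delta_\xi^\gamma a(x,\xi),
\qquad
\big(\partial_X^\beta\Delta_\xi^\gamma a(x,\xi)\big)\,
\widehat\cM(\xi)^{\rho|\gamma|-\delta|\beta|-m}
\]
are bounded in operator norm, uniformly on $G\times\widehat G$.
\end{definition}

\subsection{The Laplacian and the sub-Laplacian}
We realise $G$ as a closed subgroup of $O(d)\subset\R^{D}$, where $D=d^2$. Thus a
point $x\in G$ has real coordinates $x_1,\dots,x_D$, and expressions such as
$(x-y)^\alpha$ and $\eta\cdot x$ make sense. The induced metric on $G$ is
bi-invariant. Let $\Lambda$ be the square root of its positive Laplacian. The symbol
of $\Lambda$ is a scalar $\lambda_\xi$, so $\Lambda$ commutes with every multiplier.

For a word $I=(i_1,\dots,i_p)$ in $\{1,\dots,k\}$, put $X_I=X_{i_1}\cdots X_{i_p}$ and
$|I|=p$. The regularity theorem of Rothschild and Stein \cite[Theorem 16]{RS} (see
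also \cite{ERS}) gives
\begin{equation}\label{RS}
\|X_Iu\|\leq C_I\|u\|_{|I|},\qquad u\in C^\infty(G).
\end{equation}
Every left-invariant vector field is a combination of words of length at most
$\kappa$, so $\|\Lambda u\|\lesssim\|u\|_\kappa$. Also
$\|u\|_1\lesssim\|(1+\Lambda)u\|$. Since $\Lambda$ and $\cM$ commute, we have on their
joint spectrum, as in \cite{GR},
\begin{equation}\label{compare}
(1+\Lambda)^{1/\kappa}\lesssim\cM\lesssim1+\Lambda .
\end{equation}

Choose $0\leq\psi\in C_0^\infty(\R)$, supported in $[1/2,2]$, with
$\sum_{j\in\mathbb Z}\psi(2^{-j}t)=1$ for $t>0$. For $j\geq0$, the operator
$\psi_j:=\psi(2^{-j}\Lambda)$ is the convolution with a central function $h_j$. It is
carried by the identity component of $G$, where it satisfies
$|h_j(y)|\leq C_N2^{jn}(1+2^j\operatorname{dist}(y,e))^{-N}$ for every $N$; see
\cite[Lemma 4.1]{GM}. Consequently
\begin{equation}\label{LP}
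\int_G|h_j(y)|\,|y-e|^p\,dy\leq C_p2^{-jp},\qquad p\geq0.
\end{equation}

\subsection{Coordinates and modulations}
The coordinates $x_i$ are the coefficients of the defining representation $\tau$ of
$G$. Apply the triangle inequality to
$d(\tau\otimes\xi)=d\tau\otimes I+I\otimes d\xi$. It shows that every irreducible
component $\xi'$ of $\tau\otimes\xi$ has $\lambda_{\xi'}\leq\lambda_\xi+c$, where $c>0$
depends only on $\tau$. So multiplication by $x_i$ raises the top of the
$\Lambda$-spectrum of a function by at most $c$. Hence, for a polynomial $P$ on $\R^D$,
\begin{equation}\label{band}
\begin{gathered}
(Pu,v)=0\quad\text{if the $\Lambda$-spectra of $u$ and $v$ lie in two intervals}\\
\text{at distance greater than $c\deg P$.}
\end{gathered}
\end{equation}

For $\eta\in\R^D$, let $E_\eta u(x):=e^{i\eta\cdot x}u(x)$ and
$\langle\eta\rangle:=(1+|\eta|^2)^{1/2}$.

\begin{lemma}\label{Mod}
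For $t\in\R$, $R\geq1$ and $\eta\in\R^D$,
\[
\|(R+\cM)^tE_{R\eta}u\|\leq C_t\langle\eta\rangle^{|t|}\|(R+\cM)^tu\| .
\]
In particular, multiplication by a smooth function is bounded on $H^{t,\cL}(G)$.
\end{lemma}

\begin{proof}
Let $t\geq0$ be an even integer. Then $\cM^t$ is a combination of words of length at
most $t$. Together with \eqref{RS}, this gives
$\|(R+\cM)^tu\|\asymp\sum_{|I|\leq t}R^{t-|I|}\|X_Iu\|$, uniformly in $R$. As
$|X_Ie^{iR\eta\cdot x}|\lesssim(R\langle\eta\rangle)^{|I|}$, the estimate follows from
the Leibniz rule. Interpolation and duality give all real $t$. For the last assertion,
extend the function to an element of $C_0^\infty(\R^D)$, apply Fourier inversion, and
take $R=1$.
\end{proof}

\subsection{Frozen operators}
If $T(z)$, $z\in\R^D$, is a family of operators on $G$ with kernels $K(z;x,y)$, we let
\[
T^{\alpha,\beta}(z)\quad\text{be the operator with kernel}\quad
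(x-y)^\alpha\partial_z^\beta K(z;x,y).
\]
Let $\pi$ be a smooth retraction of a neighbourhood of $G$ in $\R^D$ onto $G$. Let
$\chi\geq0$ be smooth, compactly supported in that neighbourhood, and equal to $1$ on
$G$. Given $a\in S^{m,\cL}_{\rho,\delta}(G\times\widehat G)$, we define the
\emph{frozen operator} $A(z)$, $z\in\R^D$, as the multiplier with symbol
$\chi(z)a(\pi(z),\xi)$. The next lemma is the only place where the estimates of
Definition \ref{classes} on derivatives and differences are used.

\begin{lemma}\label{Frozen}
Let $2t=m-\rho|\alpha|+\delta|\beta|$. Then, for $z\in\R^D$ and $u,v\in C^\infty(G)$,
\[
|(A^{\alpha,\beta}(z)u,v)|\leq C_{\alpha,\beta}\|u\|_t\|v\|_t .
\]
\end{lemma}

\begin{proof}
For $|\gamma|=|\alpha|$ put
$\sigma_\gamma(\xi)=\Delta_\xi^\gamma\partial_z^\beta[\chi(z)a(\pi(z),\xi)]$. By the
chain rule and Definition \ref{classes}, the matrices
$\widehat\cM^{-2t}\sigma_\gamma$ and $\sigma_\gamma\widehat\cM^{-2t}$ are bounded
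uniformly in $z$ and $\xi$. By the three lines theorem, so is
$\widehat\cM^{-t}\sigma_\gamma\widehat\cM^{-t}$. Plancherel's formula gives
$|(\Op(\sigma_\gamma)u,v)|\lesssim\|u\|_t\|v\|_t$.

Every smooth function vanishing at $e$ is a combination of $q_1,\dots,q_r$ with smooth
coefficients. Near $e$ this follows from the rank condition, and elsewhere from
$1=\sum_i\overline{q_i}q_i/|q|^2$. Since $x-y=y(y^{-1}x-e)$ as matrices, we can write
\[
(x-y)^\alpha=\sum_{|\gamma|=|\alpha|}c_\gamma(x,y)\,q^\gamma(y^{-1}x),\qquad x,y\in G,
\]
with $c_\gamma\in C_0^\infty(\R^{2D})$. Fourier inversion of $c_\gamma$ yields
\[
A^{\alpha,\beta}(z)=\sum_{|\gamma|=|\alpha|}\iint b_\gamma(\eta,\eta')\,
E_\eta\Op(\sigma_\gamma)E_{\eta'}\,d\eta\,d\eta'
\]
with Schwartz functions $b_\gamma$. Now apply Lemma \ref{Mod} with $R=1$.
\end{proof}

\section{Proof of the main Theorem \ref{Main}}\label{S3}

\noindent{\bf Notations.} Throughout this section:
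\begin{itemize}
\item[-] $\varepsilon:=\frac{\rho-\kappa\delta}{\kappa+1}=\frac\theta2>0$ and
$s:=\frac m2-\varepsilon$;
\item[-] $\mu:=\frac{\rho+\delta}{\kappa+1}$ and $R_j:=2^{j\mu}$, so that
$\mu=\delta+\varepsilon$ and $\kappa\mu=\rho-\varepsilon<1$;
\item[-] $Q_0$ and $Q_\ell$, $\ell\geq1$, are the spectral projections of $\Lambda$
for $[0,1]$ and $(2^{\ell-1},2^\ell]$, and $\Pi_j$ is the one for
$(2^{j-3},2^{j+2}]$;
\item[-] $T_j(z):=A(z)\psi_j$;
\item[-] if a family $T(z)$ has a smooth kernel $K(z;x,y)$, then $T^\flat$ is the
operator with kernel $K(x;x,y)$. By \eqref{quant}, $T_j^\flat=A\psi_j$.
\end{itemize}

\begin{remark}
Here is the plan. The multipliers $T_j(z)$ have nonnegative real part. Proposition
\ref{Key} turns this into a lower bound for $T_j^\flat$, with an error governed by the
operators $T_j^{\alpha,\beta}$ with $|\alpha|+|\beta|\geq2$. By Lemma \ref{Piece}, at
the scale $1/R_j$ each unit of $|\alpha|+|\beta|$ lowers the order by $\varepsilon$,
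so the error has order $m-2\varepsilon$. Lemma \ref{Sum} adds up the errors.
\end{remark}

The first step makes no use of the group structure.

\begin{proposition}\label{Key}
Let $N>D$ be an integer, let $R\geq1$, and let $W$ be a bounded operator on $L^2(G)$.
Put
\[
[u]^2:=\int_{\R^D}\langle\eta\rangle^{-4N}\|WE_{R\eta}u\|^2\,d\eta .
\]
For a family $T(z)$ with kernel $K\in C_0^\infty(\R^D\times G\times G)$, consider the
inequalities
\begin{equation}\label{H}
R^{|\alpha|-|\beta|}\,|(T^{\alpha,\beta}(z)u,v)|\leq\|Wu\|\,\|Wv\|,
\qquad z\in\R^D,\quad u,v\in C^\infty(G).
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{H} holds for $|\alpha|+|\beta|\leq4N$, then
$|(T^\flat u,v)|\leq C[u][v]$.
\item[(ii)] If \eqref{H} holds for $2\leq|\alpha|+|\beta|\leq4N+2$, and
$T(z)+T(z)^*\geq0$ for all $z$, then $\re(T^\flat u,u)\geq-C[u]^2$.
\end{itemize}
The constant $C$ depends only on $D$ and $N$.
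\end{proposition}

\begin{proof}
We shall only use that $G$ is a compact subset of $\R^D$ carrying a finite measure.
Replacing $G$ by its dilate $RG$ and $T(z)$ by $T(z/R)$, we may assume that $R=1$. For
a function $f$ on $\R^D$, write $f_z(x)=f(x-z)$ and let
$\widehat f(\eta)=\int f(w)e^{-i\eta\cdot w}dw$ be its Euclidean Fourier transform.

(i) Let $\omega(w)=(1+|w|^2)^N$, and define $\phi$ by $\widehat\phi=1/\omega$. Then
$\phi$ is real, continuous and exponentially decreasing, and it is a fundamental
solution of $(1-\Delta_z)^N$ on $\R^D$. With $B(z):=(1-\Delta_z)^NT(z)$ we therefore
have $T^\flat=\int\phi_zB(z)\,dz$. Taylor's formula for the polynomial $\omega$ reads
\[
1=\sum_{|\alpha|\leq2N}\frac{(-1)^{|\alpha|}}{\alpha!}\,
(\partial^\alpha\omega)(x-z)\,(x-y)^\alpha\,\frac1{\omega(y-z)} .
\]
Multiplying the kernel of $B(z)$ by this identity, we get
\begin{equation}\label{Cordes}
(T^\flat u,v)=\sum_{|\alpha|\leq2N}\frac{(-1)^{|\alpha|}}{\alpha!}\int_{\R^D}
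\big(B^{\alpha,0}(z)\,(1/\omega)_zu,\ (\phi\,\partial^\alpha\omega)_zv\big)\,dz .
\end{equation}
Let $f$ be $1/\omega$ or $\phi\,\partial^\alpha\omega$. Then $\widehat f$ is a multiple
of $\phi$ or a combination of derivatives of $1/\omega$, so
$|\widehat f(\eta)|\leq C\langle\eta\rangle^{-2N}$. Since
$f_zu=(2\pi)^{-D}\int\widehat f(\eta)e^{-i\eta\cdot z}E_\eta u\,d\eta$, Plancherel's
theorem in $z$ gives
\[
\int_{\R^D}\|W(f_zu)\|^2dz
=(2\pi)^{-D}\int_{\R^D}|\widehat f(\eta)|^2\|WE_\eta u\|^2d\eta\leq C[u]^2 .
\]
Now (i) follows from \eqref{Cordes}, \eqref{H} and the Cauchy--Schwarz inequality.

(ii) For $\eta,w\in\R^D$ set
\[
F(\eta,w):=\int_G\int_Ge^{i\eta\cdot(x-y)}K(x+w;x,y)\,u(y)\overline{u(x)}\,dx\,dy,
\]
so that $F(0,0)=(T^\flat u,u)$. If $|\alpha|+|\beta|=2$, then
\[
\partial_\eta^\alpha\partial_w^\beta F(\eta,w)
=i^{|\alpha|}(S^\flat E_{-\eta}u,E_{-\eta}u),\qquad S(z):=T^{\alpha,\beta}(z+w).
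\]
Part (i) applies to $S$, and $[E_{-\eta}u]^2\leq C\langle\eta\rangle^{4N}[u]^2$ by
Peetre's inequality. Hence
\begin{equation}\label{Taylor}
|F(\eta,w)-F(0,0)-\nabla F(0,0)\cdot(\eta,w)|
\leq C\langle\eta\rangle^{4N}(|\eta|^2+|w|^2)[u]^2 .
\end{equation}

Let $g(w)=\pi^{-D/4}e^{-|w|^2/2}$ and
$\nu(\eta,w)=(2\pi)^{-D}g(w)\widehat g(\eta)e^{i\eta\cdot w}$. For $z=x+w$, Fourier
inversion gives
\[
g(x-z)g(y-z)=g(w)g(w+x-y)=\int_{\R^D}\nu(\eta,w)e^{i\eta\cdot(x-y)}d\eta .
\]
It follows that
\[
\re\iint\nu(\eta,w)F(\eta,w)\,d\eta\,dw=\re\int_{\R^D}(T(z)g_zu,g_zu)\,dz\geq0 .
\]
The function $\nu$ is Schwartz, its integral is $\int g^2=1$, and its first moments
vanish because $\nu(-\eta,-w)=\nu(\eta,w)$. By \eqref{Taylor}, the integral
$\iint\nu F$ thus differs from $F(0,0)$ by at most $C[u]^2$. This proves (ii).
\end{proof}

Next we check \eqref{H} for the dyadic pieces.

\begin{lemma}\label{Piece}
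Let $|\alpha|+|\beta|\geq2$. For all sufficiently large $j$ and all $z\in\R^D$,
\[
R_j^{|\alpha|-|\beta|}\,|(T_j^{\alpha,\beta}(z)u,v)|
\leq C_{\alpha,\beta}\|\Pi_ju\|_s\|\Pi_jv\|_s .
\]
\end{lemma}

\begin{proof}
The symbol of the multiplier $\partial_z^\beta T_j(z)$ vanishes unless
$2^{j-1}\leq\lambda_\xi\leq2^{j+1}$. Expanding $(x-y)^\alpha$ and using \eqref{band},
we see that $T_j^{\alpha,\beta}=\Pi_jT_j^{\alpha,\beta}\Pi_j$ as soon as
$c|\alpha|<2^{j-3}$. So we may assume that $u$ and $v$ lie in the range of $\Pi_j$.

Multiplying a kernel by $x_i-y_i$ amounts to taking the commutator with $x_i$. The
Leibniz rule for commutators gives
\[
T_j^{\alpha,\beta}(z)=\sum_{\gamma\leq\alpha}\binom\alpha\gamma
A^{\alpha-\gamma,\beta}(z)\,\psi_j^{(\gamma)},
\]
where, since $h_j$ is central,
\[
\psi_j^{(\gamma)}u(x)=\int_Gh_j(y)\,(x-y^{-1}x)^\gamma\,u(y^{-1}x)\,dy .
\]
Here $(x-y^{-1}x)^\gamma$ is a polynomial in $x$ of degree at most $|\gamma|$, with
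coefficients $O(|y-e|^{|\gamma|})$. Left translations commute with $\cL$, so they are
isometries of every $H^{t,\cL}(G)$. By Lemma \ref{Mod} and \eqref{LP},
$\|\psi_j^{(\gamma)}u\|_t\lesssim2^{-j|\gamma|}\|u\|_t$ for each $t$. Lemma
\ref{Frozen} now gives
\[
|(T_j^{\alpha,\beta}(z)u,v)|\lesssim
\sum_{\gamma\leq\alpha}2^{-j|\gamma|}\|u\|_{t_\gamma}\|v\|_{t_\gamma},
\qquad 2t_\gamma=m-\rho|\alpha-\gamma|+\delta|\beta| .
\]
On the range of $\Pi_j$ we have $2^{j/\kappa}\lesssim\cM\lesssim2^j$ by
\eqref{compare}, and therefore
\[
R_j\lesssim\cM^{\rho-\varepsilon},\qquad
R_j^{-1}\lesssim\cM^{-\delta-\varepsilon},\qquad
2^{-j}\lesssim\cM^{-\rho}.
\]
Thus, on that range,
\[
R_j^{|\alpha|-|\beta|}\,2^{-j|\gamma|}\,\cM^{2t_\gamma}
\lesssim\cM^{m-\varepsilon(|\alpha|+|\beta|)}\leq\cM^{2s},
\]
and the lemma follows.
\end{proof}

It remains to see that the errors at different frequencies are almost orthogonal.

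\begin{lemma}\label{Sum}
Fix an integer $L\geq(|s|+1)/(1-\mu)$. If $j_0$ is large enough, then
\[
\sum_{j\geq j_0}\|\Pi_jE_{R_j\eta}u\|_s^2\leq C\langle\eta\rangle^{2L}\|u\|_s^2,
\qquad\eta\in\R^D,\quad u\in C^\infty(G).
\]
\end{lemma}

\begin{proof}
We have $\|u\|_s^2=\sum_\ell\|Q_\ell u\|_s^2$. By Young's inequality for sequences, it
is enough to prove
\begin{equation}\label{block}
\|\Pi_jE_{R_j\eta}Q_\ell u\|_s\lesssim
\langle\eta\rangle^L2^{-|j-\ell|}\|Q_\ell u\|_s,\qquad j\geq j_0,\quad\ell\geq0.
\end{equation}
Suppose that $|j-\ell|\leq3$. By \eqref{compare} and $\kappa\mu<1$, we have
$R_j+\cM\asymp\cM$ on the ranges of $\Pi_j$ and $Q_\ell$. So \eqref{block} follows
from Lemma \ref{Mod}.

Suppose that $|j-\ell|\geq4$, and let $J=\max(j,\ell)$. The spectral intervals of
$\Pi_j$ and $Q_\ell$ are at distance at least $2^{J-4}$. Put
$p=\lfloor2^{J-4}/c\rfloor$, and take $j_0$ so large that $p\geq L$. By \eqref{band},
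$\Pi_jPQ_\ell=0$ for the Taylor polynomial $P$ of degree $p-1$ of
$e^{iR_j\eta\cdot x}$. On $G$ the Taylor remainder is at most
$|R_j\eta\cdot x|^p/p!\leq(CR_j|\eta|/p)^p$. Hence
\begin{align*}
\|\Pi_jE_{R_j\eta}Q_\ell\|_{L^2\to L^2}
&\leq\min\{1,(CR_j|\eta|/p)^p\}\\
&\leq(CR_j|\eta|/p)^L\lesssim\langle\eta\rangle^L2^{-(1-\mu)LJ}.
\end{align*}
On the ranges of $\Pi_j$ and $Q_\ell$ we have $1\leq\cM\lesssim2^J$. Passing from
$L^2$ to $H^{s,\cL}$ therefore costs a factor $O(2^{|s|J})$. By the choice of $L$, we
are left with $\langle\eta\rangle^L2^{-J}\leq\langle\eta\rangle^L2^{-|j-\ell|}$, which
gives \eqref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $L$ as in Lemma \ref{Sum} and an integer $N>D+L$. Then take $j_0$ large enough
for Lemma \ref{Sum}, and for Lemma \ref{Piece} with $2\leq|\alpha|+|\beta|\leq4N+2$.

The symbol of the multiplier $T_j(z)$ is
$\chi(z)\psi(2^{-j}\lambda_\xi)a(\pi(z),\xi)$. It vanishes for all but finitely many
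$[\xi]$, so the kernel of $T_j$ belongs to $C_0^\infty(\R^D\times G\times G)$. It is
a nonnegative scalar multiple of $a(\pi(z),\xi)$, so $T_j(z)+T_j(z)^*\geq0$ by
Plancherel's formula. By Lemma \ref{Piece}, we can apply Proposition \ref{Key}(ii)
with $R=R_j$ and with $W$ a fixed multiple of $\cM^s\Pi_j$. We obtain
\[
\re(A\psi_ju,u)\geq-C\int_{\R^D}\langle\eta\rangle^{-4N}
\|\Pi_jE_{R_j\eta}u\|_s^2\,d\eta,\qquad j\geq j_0,
\]
with $C$ independent of $j$. By Lemma \ref{Sum},
\[
\sum_{j\geq j_0}\re(A\psi_ju,u)\geq
-C\|u\|_s^2\int_{\R^D}\langle\eta\rangle^{2L-4N}d\eta\geq-C'\|u\|_s^2 .
\]
The series converges because $u$ is smooth and $a$ grows at most polynomially in
$\lambda_\xi$. Finally, $A(1-\sum_{j\geq j_0}\psi_j)$ has a smooth kernel, so its
quadratic form is $O(\|u\|_s^2)$. Since $s=(m-\theta)/2$, this proves
\eqref{MainIneq}.
\end{proof}

\section{Final remarks}\label{S4}

The proof shows where the exponent comes from. Suppose that we localise at the scale
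$2^{-j\mu}$, with $\mu$ left free. On the $j$-th dyadic block of the Laplacian, we only
know that $\cM$ lies between $2^{j/\kappa}$ and $2^j$. In Lemma \ref{Piece}, a
commutator with a coordinate then gains $\rho-\kappa\mu$, and a derivative in $z$
gains $\mu-\delta$. The error term contains at least two such operations, so the total
gain is
\[
2\min\{\rho-\kappa\mu,\ \mu-\delta\}.
\]
The weight function in \cite{CFR} corresponds to $\mu=(\rho+\delta)/(2\kappa)$, for
which this quantity equals $\theta_0$. Our value $\mu=(\rho+\delta)/(\kappa+1)$ makes
the two gains equal and yields $\theta$.

It is conjectured in \cite[Section 4]{CFR} that the inequality holds with the gain
$\rho-\delta$ for every step $\kappa$ and all $0\leq\delta<\rho\leq1$. For
$\kappa\geq2$ and $\delta<\rho/\kappa$ we have $\theta_0<\theta<\rho-\delta$. Theorem
\ref{Main} thus narrows the gap, but it does not settle the conjecture, and we do not
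claim that $\theta$ is optimal.

\end{document}
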